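\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbf{X}\,}
\newcommand{\F}{\mathbf{F}\,}
\newcommand{\G}{\mathbf{G}\,}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\Rel}{\mathbin{\mathbf{R}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\same}{\mathit{same}}
\newcommand{\single}{\mathit{single}}
\newcommand{\at}{\mathit{at}}
\newcommand{\step}{\mathit{step}}
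\newcommand{\flip}{\mathit{flip}}
\newcommand{\init}{\mathit{init}}
\newcommand{\start}{\mathit{start}}
\newcommand{\move}{\mathit{move}}
\newcommand{\col}{\mathit{col}}

\title{HyperCTL* Satisfiability Is $\Sigma^2_1$-Complete with Three Quantifiers,\\ with Two This Is Independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fortin, Kuijer, Totzke, and Zimmermann proved that satisfiability for the branching-time hyperlogic HyperCTL* is $\Sigma^2_1$-complete. We determine how much quantification this requires.

We prove that the problem is already $\Sigma^2_1$-complete for sentences with three quantifiers, two path variables, and quantifier depth two. This is the best that ZFC can prove: satisfiability with two quantifiers is $\Sigma^2_1$-complete in the constructible universe, but is not $\Sigma^2_1$-hard in one of its forcing extensions.

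Finally, we classify all fragments defined by restricting how quantifiers may be nested. Each is decidable, $\Sigma^1_1$-complete, or $\Sigma^2_1$-complete, or else its $\Sigma^2_1$-completeness is independent of ZFC.
\end{abstract}

\section{Introduction}

Information-flow requirements constrain how the executions of a system relate to each other, so they cannot be checked one execution at a time. Such requirements are known as hyperproperties~\cite{CS10}. The logics HyperLTL and HyperCTL*~\cite{CFKMRS14} specify them by naming executions with quantified variables. A standard example is input determinism,
\[
\forall\pi.\,\forall\pi'.\ \G(i_\pi\leftrightarrow i_{\pi'})\rightarrow\G(o_\pi\leftrightarrow o_{\pi'}).
\]
In HyperLTL, all quantifiers stand at the front and range over a set of traces. In HyperCTL*, they may also follow temporal operators, and they range over the paths of a transition system that branch off at the current point.

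Satisfiability is undecidable for both logics. Fortin, Kuijer, Totzke, and Zimmermann~\cite{FKTZ25} found the exact degrees. The problem is $\Sigma^1_1$-complete for HyperLTL. For HyperCTL* it is $\Sigma^2_1$-complete, i.e.\ as hard as existential third-order arithmetic.

For HyperLTL, it is also known which quantifier prefixes are responsible: the $\exists^*\forall^*$ fragment is decidable~\cite{FH16}, while the $\forall\exists^*$ fragment is $\Sigma^1_1$-hard~\cite{BCFHK22}. To our knowledge, there is no such result for the $\Sigma^2_1$-hardness of HyperCTL*. The reduction of Fortin et al.\ spends a path quantifier on every first- and second-order quantifier of an arithmetic sentence, and a single atom $x+y=z$ already involves four paths.

\paragraph{Our Contributions.}
We strengthen the $\Sigma^2_1$ lower bound to sentences of the form
\begin{equation}\label{eq:three}
\forall\pi.\ \Big(\chi\ \wedge\ \big(\forall\pi'.\ \G(i_\pi\leftrightarrow i_{\pi'})\rightarrow\G(o_\pi\leftrightarrow o_{\pi'})\big)\ \wedge\ \G\exists\pi'.\,\psi\Big)
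\end{equation}
with quantifier-free $\chi$ and $\psi$ (Theorem~\ref{thm:three}). These sentences have three quantifiers, two variables, and quantifier depth two. The only thing they say about all pairs of paths is input determinism. Neither the number of variables nor the depth can be lowered: one variable gives CTL*, which is decidable~\cite{ES84}, and depth one is decidable as well.

It remains to ask whether the third quantifier is needed. Without input determinism, we are left with
\begin{equation}\label{eq:two}
\forall\pi.\ \big(\chi\wedge\G\exists\pi'.\,\psi\big).
\end{equation}
We show that such sentences describe infinite games in which the players exchange sets of natural numbers. Under G\"odel's axiom $V=L$, these games capture $\Sigma^2_1$, so two quantifiers suffice. On the other hand, we show that countably closed forcing cannot change the satisfiability of any sentence without nested universal quantifiers. This yields a model of ZFC in which two quantifiers do not suffice, even under Turing reductions (Theorem~\ref{thm:two}). Every undecidable problem has individual instances that ZFC leaves open. Here, ZFC leaves open whether the problem as a whole is $\Sigma^2_1$-complete.

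Finally, we classify every fragment obtained by prescribing which sequences of nested quantifiers may occur (Theorem~\ref{thm:class}). Temporal and Boolean operators between the quantifiers are unrestricted.
\begin{center}
\begin{tabular}{ll}
\hline
Nestings allowed & Satisfiability\\
\hline
$\forall\exists$ and $\forall\forall$ & $\Sigma^2_1$-complete\\
$\forall\exists$, but not $\forall\forall$ & $\Sigma^2_1$-completeness is independent of ZFC\\
not $\forall\exists$, but $\exists\exists\forall$ or both of $\exists\exists$, $\forall\forall$ & $\Sigma^1_1$-complete\\
all other cases & decidable\\
\hline
\end{tabular}
\end{center}
For comparison, we also show in ZFC that HyperLTL reaches its full complexity with two quantifiers (Proposition~\ref{prop:ltl}).

\section{Preliminaries}

A \emph{real} is a subset of $\N$. For a real $A$, let $A+1=\{m+1\mid m\in A\}$ and $A-k=\{m\mid m+k\in A\}$. A \emph{trace} is an infinite word $w$ whose letters are subsets of a finite set of propositions. Each proposition $p$ defines the real $w[p]=\{m\mid p\in w(m)\}$.

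A \emph{transition system} is a directed graph of any cardinality, without dead ends, with an initial vertex and a labelling $\lambda$ of the vertices by sets of propositions. All our \emph{paths} are infinite and start at the initial vertex. We write $\rho\equiv_j\rho'$ if $\rho$ and $\rho'$ visit the same vertices at positions $0,\dots,j$.

\subsection{HyperCTL*}

We use negation normal form, which does not affect the number of quantifiers:
\[
\varphi::=p_\pi\mid\neg p_\pi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\X\varphi\mid\varphi\U\varphi\mid\varphi\Rel\varphi\mid\exists\pi.\,\varphi\mid\forall\pi.\,\varphi .
\]
Here $\Rel$ is the dual of $\U$, and temporal operators occur only below quantifiers. We let $\F\varphi=\mathit{true}\U\varphi$ and $\G\varphi=\mathit{false}\Rel\varphi$, and we use all Boolean connectives in quantifier-free formulas.

A subformula below $k$ quantifiers is evaluated at a time $j\in\N$ and a tuple $\bar\rho=(\rho_1,\dots,\rho_k)$ of paths, one for each of these quantifiers, outermost first. The atom $p_\pi$ reads position $j$ of the path bound to $\pi$, and temporal operators advance $j$ as in LTL. A quantifier ranges over the paths $\rho\equiv_j\rho_k$ (over all paths if $k=0$) and appends $\rho$ to the tuple. Sentences are evaluated at time $0$. This is the semantics of~\cite{FKTZ25}, except that we keep the prefixes of paths instead of discarding them. A HyperLTL sentence is a prenex sentence, evaluated over a non-empty set of traces.

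In formulas over $\pi$ and $\pi'$, we write $p$ for $p_\pi$ and $p'$ for $p_{\pi'}$. If $\alpha$ only mentions $\pi$, then $\alpha'$ is its copy for $\pi'$. We abbreviate
\[
\same(D)=\G\bigwedge\nolimits_{p\in D}(p\leftrightarrow p'),\qquad \single(p)=\neg p\U(p\wedge\X\G\neg p).
\]

Fix a sentence and a transition system. A non-empty set $C$ of paths is a \emph{witness set} if every subformula $\exists\pi.\,\psi$ that holds at some time and some tuple from $C$ has a witness in $C$. As in~\cite{FZ17}, closing one path under a choice of witnesses gives a countable witness set.

\subsection{Quantifier Patterns}

The \emph{pattern} of a quantifier occurrence is the word over $\{\exists,\forall\}$ that lists the quantifiers above it, outermost first, and then the occurrence itself. For example, \eqref{eq:three} has the patterns $\forall$, $\forall\forall$, and $\forall\exists$. A \emph{pattern class} is a set $P\subseteq\{\exists,\forall\}^*$ that is closed under deleting letters. By Higman's lemma, pattern classes are regular. We write $\SAT(P)$ for the set of satisfiable sentences all of whose patterns lie in $P$.

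\subsection{Complexity Classes for Undecidable Problems}

By a \emph{second-order formula} we mean a formula of arithmetic that quantifies over numbers and reals. It may contain atoms $x\in\cX$, where $\cX$ is a free variable for a set of reals. A $\Sigma^1_1$ formula consists of existential quantifiers over reals followed by an arithmetical formula without $\cX$. The $\Sigma^1_1$ sets are those of the form $\{n\mid\theta(\{n\})\}$ with a $\Sigma^1_1$ formula $\theta$. The $\Sigma^2_1$ sets are those of the form
\[
\{n\mid\exists\cX\subseteq2^\N.\ \theta(\{n\},\cX)\}
\]
with a second-order formula $\theta$. One $\cX$ suffices, since it can code finitely many relations on the reals. Reductions are computable many-one reductions unless stated otherwise.

We use Kleene's normal form~\cite{Rog87}: from a $\Sigma^1_1$ formula $\theta(\bar x)$ one can compute a decidable predicate $K$ such that $\theta(\bar x)$ is equivalent to $\exists g\in\N^\N\,\forall m.\ K(\bar x{\restriction}m,\,g{\restriction}m)$. All our $\Sigma^2_1$ upper bounds come from the following result.

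\begin{thm}[{\cite[Theorem 5.1]{FKTZ25}}]\label{thm:fktz}
HyperCTL* satisfiability is $\Sigma^2_1$-complete.
\end{thm}

\section{Satisfiability with three quantifiers is $\Sigma^2_1$-complete}\label{sec:three}

\begin{thm}\label{thm:three}
Satisfiability is $\Sigma^2_1$-complete for sentences of the form~\eqref{eq:three}, even over a fixed set of propositions.
\end{thm}

The proof has three steps. First, we evaluate second-order formulas by programs whose configurations fit on a single path. Second, we show that the quantifier in $\G\exists\pi'$ can force a proposition to take all possible values, which supplies the programs with universally quantified input. This leaves the same quantifier unused at time $0$, where, third, we let it execute one step of the program.

\subsection{Programs over the reals}

A \emph{program} has a finite set $\Loc$ of locations, with a start location $q_0$, and a finite set $\Reg$ of registers, with a distinguished register $i$. A \emph{configuration} $(q,\nu)$ consists of a location and a map $\nu$ from registers to reals. Each step receives an \emph{input} $Y\subseteq\N$ and may consult a fixed \emph{oracle} $\cX\subseteq2^\N$.

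Every location carries one instruction. This is an assignment with one next location, a test with two next locations, or \textsf{fail}, which has no successor. The table lists the assignments and tests, with formulas that we use below.
\begin{center}
\begin{tabular}{lll}
\hline
Instruction & Meaning & Formula\\
\hline
$x:=\{0\}$ & & $x'\wedge\X\G\neg x'$\\
$x:=z$ & & $\G(x'\leftrightarrow z)$\\
$x:=z+1$ & & $\neg x'\wedge\G((\X x')\leftrightarrow z)$\\
$x:=z-1$ & & $\G(x'\leftrightarrow\X z)$\\
\textsf{read} $x$ & $x$ becomes the input & $\G(x'\leftrightarrow\X y)$\\
\textsf{guess} $x$ & $x$ becomes any real & $\mathit{true}$\\
\textsf{pick} $x$ & $x$ becomes any singleton & $\single(x')$\\
\hline
$x\cap z\neq\emptyset$? & test & $\F(x\wedge z)$\\
$i\in\cX$? & oracle test & $o$\\
\hline
\end{tabular}
\end{center}
We write $c\to_Y c_1$ if $c_1$ is a possible successor of $c$ on input $Y$. A set $W$ of configurations is \emph{closed} if for all $c\in W$ and all $Y$ there is a $c_1\in W$ with $c\to_Y c_1$. A configuration is \emph{safe} if it lies in a closed set. Since unions of closed sets are closed, $c$ is safe if and only if it has a safe successor on every input. In a program without \textsf{read}, this means that an infinite run starts in $c$.

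\begin{lem}\label{lem:program}
From a second-order formula $\theta(\bar x,\cX)$, where $\bar x$ are variables for reals, one can compute a program with $\bar x$ among its registers such that for every oracle $\cX$ and every $\nu$,
\[
(q_0,\nu)\text{ is safe}\quad\text{if and only if}\quad\theta(\nu(\bar x),\cX).
\]
If $\cX$ does not occur in $\theta$, the program has no oracle test. If $\theta$ is $\Sigma^1_1$, it has no \textsf{read} either.
\end{lem}

\begin{proof}
Registers holding singletons are counters: they can be reset, copied, incremented, decremented when positive, and tested for zero. So every total computable function is computed by a terminating subroutine~\cite{Min67}. Bit $m$ of a register $x$ is obtained by the test $x\cap\{m\}\neq\emptyset$.

First let $\theta$ be $\Sigma^1_1$, with normal form $\exists g\,\forall m.\,K$. The program initialises its counters and then loops over $m=0,1,\dots$, maintaining codes of $\bar x{\restriction}m$ and $g{\restriction}m$. In each pass it evaluates $K$, fails if $K$ is false, and otherwise picks $g(m)$ and updates the codes. It has an infinite run if and only if $\theta$ holds.

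In general, put $\theta$ into prenex form. Replace every number variable by a variable for a real, which stands for its minimum (or for $0$ if it is empty). We obtain $Q_1z_1\cdots Q_kz_k.\,\theta_0$, where all $z_l$ range over reals and $\theta_0$ is a Boolean combination of atoms $z\in\cX$ and of arithmetical formulas without $\cX$.

For $l=1,\dots,k$, the program executes \textsf{read}~$z_l$ if $Q_l=\forall$, and \textsf{guess}~$z_l$ otherwise. Then, for each atom $z\in\cX$, it executes $i:=z$ and an oracle test, and remembers the outcome in its location. Substituting the outcomes turns $\theta_0$ into an arithmetical formula, and the program continues as in the $\Sigma^1_1$ case. A configuration at a \textsf{read} is safe if and only if all values of the register lead to safe configurations. At a \textsf{guess}, some value has to. Hence safety of $(q_0,\nu)$ is equivalent to $\theta$.
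\end{proof}

We now treat locations and registers as propositions, and take further propositions $o$, $r$, and $y$. A trace $w$ \emph{represents} $(q,\nu)$ if $w(0)\cap\Loc=\{q\}$ and $w[x]=\nu(x)$ for all $x\in\Reg$. It is \emph{faithful} to $\cX$ if $o\in w(0)$ is equivalent to $w[i]\in\cX$. We write $\enc(c)$ for the pointwise smallest faithful trace that represents $c$.

Let $\at_q$ say that $q$ holds and no other location does. Put $\step=\bigvee_{q\in\Loc}(\at_q\wedge\delta_q)$, where $\delta_q$ depends on the instruction at $q$ and on its formula $\gamma$ in the table:
\begin{itemize}
\item For an assignment to $x$ with next location $q_1$, let $\delta_q=\gamma\wedge\at'_{q_1}\wedge\same(\Reg\setminus\{x\})$.
\item For a test with next locations $q_1$ and $q_2$, let $\delta_q=\big((\gamma\wedge\at'_{q_1})\vee(\neg\gamma\wedge\at'_{q_2})\big)\wedge\same(\Reg)$.
\item For \textsf{fail}, let $\delta_q=\mathit{false}$.
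\end{itemize}

\begin{rem}\label{rem:step}
Let $w$ represent $c$ and be faithful to the oracle. By inspection of the table, $(w,w')$ satisfies $\step$ if and only if $w'$ represents a successor of $c$ on input $w[y]-1$. Faithfulness is only needed for oracle tests.
\end{rem}

\subsection{Generating all inputs}

Let $D\supseteq\Loc\cup\Reg\cup\{o\}$ be a finite set with $r,y\notin D$. We use the propositions $D\cup\{r,y\}$. The first two positions of a path are reserved. The \emph{data} of a path $\rho$ is the trace $w_\rho$ with $w_\rho(m)=\lambda(\rho(m+2))\cap D$. Likewise, let $Y_\rho=\{m\mid y\in\lambda(\rho(m+2))\}$. Define
\[
\chi=r\wedge\X\G\neg r\wedge\X\neg i,\qquad \flip=\X(y\leftrightarrow\neg y')\wedge\same(D).
\]
A flip changes one prescribed bit of $y$. Since the paths of a transition system are closed under limits, flips produce all reals.

\begin{lem}\label{lem:flip}
Let $\rho$ be a path and $j\ge1$. Suppose that $\exists\pi'.\,\flip$ holds at all times $k\ge j$ on all paths with data $w_\rho$. Then for every real $Z$ there is a path $\hat\rho\equiv_j\rho$ with data $w_\rho$ such that $Y_{\hat\rho}$ and $Z$ agree on all $m\ge j-1$.
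\end{lem}

\begin{proof}
Let $\rho_j=\rho$. Given $\rho_k$, let $\rho_{k+1}=\rho_k$ if $y$ has the desired value at position $k+1$ of $\rho_k$. Otherwise, let $\rho_{k+1}$ witness $\exists\pi'.\,\flip$ on $\rho_k$ at time $k$. In both cases, $\rho_{k+1}\equiv_k\rho_k$, the data is unchanged, and position $k+1$ is now correct. The sequence $\hat\rho$ with $\hat\rho\equiv_k\rho_k$ for all $k\ge j$ is a path with the required properties.
\end{proof}

Flips are easy to provide. For a transition system $\cS$ over $D\cup\{r\}$, let $\cS^y$ have two copies of each vertex, one of them additionally labelled by $y$. Two copies are joined by an edge whenever the originals are, and one copy of the initial vertex is initial. The paths of $\cS^y$ are those of $\cS$ with arbitrary values of $y$ from position $1$ on. So $\exists\pi'.\,\flip$ holds in $\cS^y$ on all paths at all times.

Our systems $\cS$ will be trees whose root is labelled $\{r\}$. A \emph{ray for} a trace $w$ is a chain of fresh vertices below the root, labelled $\emptyset,w(0),w(1),\dots$. It contributes one path, whose data is $w$.

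\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Membership follows from Theorem~\ref{thm:fktz}. For hardness, fix a $\Sigma^2_1$-complete set $N=\{n\mid\exists\cX.\,\theta(\{n\},\cX)\}$ and the program of Lemma~\ref{lem:program} for $\theta(x,\cX)$. Let
\[
\init_n=\at_{q_0}\wedge\single(x)\wedge\mathbf{X}^n x .
\]
Let $\varphi_n$ be the sentence~\eqref{eq:three} with $\chi$ as above and
\[
\psi=\Big(r\wedge\X\X\big((y\wedge\init_n')\vee(\neg y\wedge\step)\big)\Big)\vee(\neg r\wedge\flip).
\]
Thus bit $0$ of $Y_\rho$ requests a restart, and the other bits form the input. The propositions do not depend on $n$. We show that $\varphi_n$ is satisfiable if and only if $n\in N$.

Suppose that $\theta(\{n\},\cX)$ holds. Let $\cS$ consist of the root and a ray for $\enc(c)$ for every configuration $c$ that is safe with oracle $\cX$. These include all $(q_0,\nu)$ with $\nu(x)=\{n\}$. Then $\chi$ holds on all paths of $\cS^y$. Input determinism holds because $\enc(c)[o]$ is determined by $\enc(c)[i]$. At positive times, $\psi$ only asks for a flip. At time $0$, consider a path $\rho$ with data $\enc(c)$. If $0\in Y_\rho$, the ray of one of the configurations $(q_0,\nu)$ above provides a witness. Otherwise, by Remark~\ref{rem:step}, the ray of a safe successor of $c$ on input $Y_\rho-1$ does. So $\cS^y\models\varphi_n$.

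Conversely, take a model of $\varphi_n$ and put
\[
\cX=\{w_\rho[i]\mid\rho\text{ is a path with }o\in w_\rho(0)\}.
\]
All paths share position $0$, and by $\chi$ none has $i$ at position $1$. So input determinism applies to any two paths whose data agree on $i$. Hence every $w_\rho$ is faithful to $\cX$.

Since $r$ holds only at time $0$, Lemma~\ref{lem:flip} applies to every path with $j=1$. We can therefore set $Y_\rho$ to any real without changing the data. Let $W$ be the set of configurations represented by the data of paths. Setting $Y_\rho=Y+1$ and taking the witness at time $0$ shows that every $c\in W$ has a successor in $W$ on input $Y$. So $W$ is closed. Setting $Y_\rho=\{0\}$ shows that $W$ contains some $(q_0,\nu)$ with $\nu(x)=\{n\}$. By Lemma~\ref{lem:program}, $\theta(\{n\},\cX)$ holds.
\end{proof}

\section{$\Sigma^2_1$-hardness with two quantifiers is independent of ZFC}\label{sec:two}

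In the previous proof, the third quantifier ensures that all paths answer oracle queries in the same way. We now ask whether it can be avoided. Let $P_1$ be the pattern class of all words with at most one $\forall$. For background on the constructible universe $L$ and on forcing, see~\cite{Jec03}.

\begin{thm}\label{thm:two}\leavevmode
\begin{enumerate}
\item Truth in second-order arithmetic reduces to satisfiability of sentences of the form~\eqref{eq:two}. If $V=L$, then satisfiability of these sentences is $\Sigma^2_1$-complete.
\item In some forcing extension of $L$, there is a $\Sigma^2_1$ set that is not Turing reducible to $\SAT(P_1)$.
\end{enumerate}
\end{thm}

A sentence with at most two quantifiers has all its patterns in $P_1$ or is purely universal. The latter case is decidable (see~\cite{CFHH19} or Lemma~\ref{lem:dec}). This gives the following consequence.

\begin{cor}
If ZFC is consistent, then it neither proves nor refutes that satisfiability of HyperCTL* sentences with at most two quantifiers is $\Sigma^2_1$-complete.
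\end{cor}

We prove the first item in Sections~\ref{sec:games} and~\ref{sec:L}, and the second in Sections~\ref{sec:inv} and~\ref{sec:model}.

\subsection{Two quantifiers express games over the reals}\label{sec:games}

We use the injective pairing $\langle n,m\rangle=2^n(2m+3)-1$. For a finite or infinite sequence of reals, let $\bigoplus_nA_n=\{\langle n,m\rangle\mid m\in A_n\}$.

Let $\theta(a,b)$ be a second-order formula without $\cX$. In round $n=0,1,\dots$ of the game $\Gamma(\theta)$, Falsifier plays a real $A_n$ and then Verifier plays a real $B_n$. Verifier wins if $\theta(\bigoplus_nA_n,\bigoplus_nB_n)$ holds. A \emph{history} is a finite sequence of complete rounds.

\begin{lem}\label{lem:game}
From $\theta(a,b)$ one can compute a sentence of the form~\eqref{eq:two} that is satisfiable if and only if Verifier has a winning strategy in $\Gamma(\theta)$.
\end{lem}

\begin{proof}
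We play round $n$ by branching at time $2^n$. The paths of successive rounds then converge to a path that holds the entire play, and the program for $\theta$ is run on that path.

Take the program of Lemma~\ref{lem:program} for $\theta(a,b)$, and add propositions $f$ and $s$ to $D$. For a history $h=(A_0,B_0,\dots,A_{n-1},B_{n-1})$, define the trace $w_h$ by
\begin{gather*}
w_h[q_0]=\{0\},\qquad w_h[a]=\bigoplus\nolimits_{l<n}A_l,\qquad w_h[b]=\bigoplus\nolimits_{l<n}B_l,\\
w_h[f]=\{2^nk-1\mid k\ge1\},\qquad w_h[s]=\{2^n-1\},
\end{gather*}
with all other propositions false everywhere. So $f$ marks the positions that are still free, and $s$ marks the first of them. For an infinite play $h$, define $w_h$ in the same way, but with $w_h[f]=w_h[s]=\emptyset$. This trace represents a configuration, which is safe if and only if Verifier wins $h$. If a history $h$ has $n$ rounds, then $w_h$ agrees below position $2^n-1$ with the trace of every finite or infinite extension of $h$.

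Let $\start$ be an LTL formula whose only model over $D$ is the trace $\{q_0,f,s\}\{f\}^\omega$ of the empty history. Let $\col=f\wedge\neg f'\wedge\neg s$, and let $\move$ be the conjunction of
\begin{align*}
&\neg f'\wedge\G(f'\rightarrow f)\wedge\G\big(f\rightarrow(f'\leftrightarrow\neg\X(\neg f\U f'))\big),\\
&(\neg f'\wedge\neg s')\U(f'\wedge s'\wedge\X\G\neg s'),\\
&\G\big(a'\leftrightarrow(a\vee(\col\wedge y))\big)\wedge\G\big(\neg\col\rightarrow(b\leftrightarrow b')\big)\wedge\same(D\setminus\{a,b,f,s\}).
\end{align*}
Consider $\move$ at position $2^n-1$ of $w_h$, where $h$ has $n$ rounds. The first line makes $f'$ true at every second $f$-position, so $\col$ holds exactly at the positions $\langle n,m\rangle$. The second line puts $s'$ at the first $f'$-position. The third copies $y$ to $a'$ at the $\col$-positions and leaves $b'$ free there. Data position $2^n-1$ is path position $2^n+1$, so we obtain:
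\begin{itemize}
\item[$(\dagger)$] Let $\rho$ have data $w_h$, where $h$ has $n$ rounds, and let $\rho'\equiv_{2^n}\rho$. Then $\X\move$ holds on $(\rho,\rho')$ at time $2^n$ if and only if $\rho'$ has data $w_{(h,A,B)}$ for $A=\{m\mid\langle n,m\rangle\in Y_\rho\}$ and some real $B$.
\end{itemize}
Our sentence is~\eqref{eq:two}, where $\chi$ is as before and $\psi$ is the disjunction of
\begin{align*}
&r\wedge\X\X\big((y\vee\F s)\wedge\start'\big), && \neg r\wedge\X s\wedge\X\move,\\
&r\wedge\X\X\big(\neg y\wedge\G(\neg s\wedge\neg s')\wedge\step\big), && \neg r\wedge\neg\X s\wedge\flip .
\end{align*}

\emph{From a model to a strategy.} Call a path \emph{finished} if $s$ does not occur in its data. Lemma~\ref{lem:flip} applies to finished paths with $j=1$. As in the proof of Theorem~\ref{thm:three}, it follows that the configurations represented by the data of finished paths form a closed set. So they are all safe.

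Some path $\rho$ is unfinished or has $0\in Y_\rho$, again by Lemma~\ref{lem:flip}. Its witness at time $0$ is a path $\rho_0$ whose data is the trace of the empty history.

After a history $h$ with $n$ rounds, Verifier keeps a path $\rho_n$ with data $w_h$. Suppose that Falsifier plays $A_n$. Lemma~\ref{lem:flip} applies to $\rho_n$ with $j=2^n+1$, and $\langle n,m\rangle\ge2^n$ for all $m$. So there is a path $\hat\rho\equiv_j\rho_n$ with data $w_h$ and $A_n=\{m\mid\langle n,m\rangle\in Y_{\hat\rho}\}$. Let $\rho_{n+1}$ be a witness for $\hat\rho$ at time $2^n$. By $(\dagger)$, its data is $w_{(h,A_n,B_n)}$ for some $B_n$, and Verifier plays this $B_n$. All choices are made according to a fixed well-order of the paths.

Since $\rho_{n+1}\equiv_{2^n}\rho_n$, the paths $\rho_n$ converge to a path. Its data is $w_h$ for the resulting infinite play $h$. This path is finished, so $w_h$ represents a safe configuration and Verifier wins.

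\emph{From a strategy to a model.} Let $\tau$ be a winning strategy. The tree $\cS$ has a ray for $\enc(c)$ for every safe $c$. It also has a path $\rho_h$ with data $w_h$ for every history $h$ consistent with $\tau$. For the empty history, this is a ray. If $h$ has $n$ rounds and $h_1$ extends it by one round, then $\rho_{h_1}$ shares positions $0,\dots,2^n$ with $\rho_h$ and continues on fresh vertices.

Any further path of $\cS$ runs through the fresh parts of an infinite chain of histories. Its data is $w_h$ for an infinite play $h$ consistent with $\tau$. Hence every path of $\cS$ is some $\rho_h$, or it is finished and its data represents a safe configuration.

We check $\G\exists\pi'.\,\psi$ in $\cS^y$. At time $0$, the ray of the empty history or the ray of a safe successor provides the witness. At a positive time, $\X s$ holds only on a copy of some $\rho_h$ at time $2^n$, where $h$ has $n$ rounds. By $(\dagger)$, a copy of $\rho_{(h,A,B)}$ is then a witness, where $A$ is as in $(\dagger)$ and $B$ is the reply of $\tau$. In all other cases only a flip is required. Finally, $\chi$ holds on all paths.
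\end{proof}

\subsection{The games capture $\Sigma^2_1$ if $V=L$}\label{sec:L}

The canonical well-order $<_L$ can replace input determinism: if Verifier always has to describe the \emph{least} witness, then her answers in different plays cannot conflict. This idea comes from the analysis of games over the reals in $L(\mathbb{R})$ by Martin and Steel~\cite{MS83}, which builds on work of Solovay~\cite{Sol78}. We prove the version that we need.

We use the following standard facts~\cite[Chapters 13 and 25]{Jec03}. Every level $L_\alpha$ with a limit $\alpha>\omega$ is an initial segment of $<_L$, and a single formula defines $<_L$ over all these levels. Every elementary substructure of $L_{\omega_2}$ collapses to such a level. If $V=L$, then $L_{\omega_1}$ consists of the hereditarily countable sets, and $L_{\omega_2}$ contains every set of reals. Finally, first-order statements about the hereditarily countable sets, with reals as parameters, translate effectively into second-order arithmetic.

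\begin{lem}\label{lem:L}
From a second-order formula $\theta(\cX)$ one can compute a second-order formula $\theta^*(a,b)$ such that, if $V=L$, then $\exists\cX.\,\theta$ holds if and only if Verifier has a winning strategy in $\Gamma(\theta^*)$.
\end{lem}

\begin{proof}
Assume $V=L$. For $\cY\subseteq\cR\subseteq2^\N$, write $(\cR,\cY)\models\theta$ if $\theta(\cY)$ holds when the quantifiers over reals are restricted to $\cR$. Let $\mu(\cR)$ be the $<_L$-least such $\cY$, if there is one.

We say that round $n$ \emph{names} the reals $A_n$ and $B_n-2$. We read bits $0$ and $1$ of $B_n$ as Verifier's \emph{claims} about whether these two reals belong to $\cX$. Let $\cR$ be the set of reals named in a play. Verifier wins if $\mu(\cR)$ exists and all her claims are true of $\mu(\cR)$. As $\cR$ is countable, all its subsets lie in $L_{\omega_1}$. So the winning condition is first-order over $L_{\omega_1}$, and we let $\theta^*$ be its translation.

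Suppose that $\exists\cX.\,\theta$ holds, and let $\cX=\mu(2^\N)$. Let $M_n$ be the Skolem hull of $\{A_0,\dots,A_n\}$ in $L_{\omega_2}$, which is countable. In round $n$, Verifier names a real in $M_n$. By dovetailing, she ensures that every real in $M=\bigcup_nM_n$ is eventually named. Her claims follow $\cX$. Thus $\cR=M\cap2^\N$.

Both $2^\N$ and $\cX$ are definable in $L_{\omega_2}$, so they belong to $M$. The collapse of $M$ onto a level $L_\alpha$ fixes every real in $M$. It therefore sends $2^\N$ to $\cR$ and $\cX$ to $\cX\cap\cR$. By elementarity, $L_\alpha$ satisfies ``$\cX\cap\cR=\mu(\cR)$''. This statement is true, because $(\cR,\cY)\models\theta$ is absolute and $L_\alpha$ is an initial segment of $<_L$. So Verifier wins.

Conversely, let $\tau$ be a winning strategy, and take two histories consistent with $\tau$. Extend them simultaneously to plays consistent with $\tau$, letting Falsifier play in each of them every real that is named in the other. Both plays have the same set $\cR$, so the claims in both are true of $\mu(\cR)$. Hence $\tau$ never makes conflicting claims about a real, even in different histories. Let $\cX$ be the set of reals about which it makes a positive claim in some history.

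Fix Skolem functions for the two-sorted structure $(\N,2^\N,+,\cdot,<,\in,\cX)$. By dovetailing, Falsifier can play against $\tau$ so that $(\N,\cR)$ is closed under them, and hence is an elementary substructure. Verifier wins this play, so $\cX\cap\cR=\mu(\cR)$ and $(\cR,\cX\cap\cR)\models\theta$. By elementarity, $\theta(\cX)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(1)]
If $\theta$ is a sentence of second-order arithmetic, then Verifier wins $\Gamma(\theta)$ exactly if $\theta$ is true. So Lemma~\ref{lem:game} gives the first claim. For the second, apply Lemma~\ref{lem:L} and then Lemma~\ref{lem:game} to the formulas $\theta(\{n\},\cX)$ that define a $\Sigma^2_1$ set.
\end{proof}

\subsection{Invariance under countably closed forcing}\label{sec:inv}

A forcing is \emph{countably closed} if every descending $\omega$-sequence of conditions has a lower bound. Such a forcing adds no $\omega$-sequences of ground-model sets. It can nevertheless change $\Sigma^2_1$ truth. For instance, it can force the continuum hypothesis, which is a $\Sigma^2_1$ statement. Sentences without nested universal quantifiers do not detect this.

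\begin{lem}\label{lem:inv}
If $V[H]$ is an extension of $V$ by a countably closed forcing, then $\SAT(P_1)$ is the same set in $V$ and in $V[H]$.
\end{lem}

\begin{proof}
A transition system in $V$ gains no paths in $V[H]$, so it satisfies the same sentences there.

Conversely, let $\varphi$ have its patterns in $P_1$, and let $\T\models\varphi$ in $V[H]$. We may assume that every vertex is a pair consisting of an ordinal and the label of the vertex. Let $C$ be a countable witness set. Let $\Theta$ be the set of triples $(\psi,\bar\sigma,j)$ such that the subformula $\psi$ holds in $\T$ at the tuple $\bar\sigma$ from $C$ and time $j$. By countable closure, $C$ and $\Theta$ lie in $V$. Choose a name $\dot\T$ for $\T$ and a condition $p_0\in H$ forcing the following: $\dot\T$ is a transition system with vertices of this form, its initial vertex is a specific $v_I$, all elements of $C$ are paths of $\dot\T$, and all triples in $\Theta$ hold in $\dot\T$.

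We define a transition system $\T'$ in $V$.
\begin{itemize}
\item Its vertices are the pairs $(p,v)$ such that $p\le p_0$ forces $v$ to be a vertex of $\dot\T$. The label is that of $v$, and $(p_0,v_I)$ is initial.
\item There is an edge from $(p,v)$ to $(q,v')$ if $q\le p$ and $q$ forces $(v,v')$ to be an edge of $\dot\T$.
\end{itemize}
There are no dead ends, since $p$ can be extended to decide a successor of $v$. For a path $\rho$ of $\T'$, let $|\rho|$ be its sequence of second components. A condition $q$ \emph{bounds} a tuple $\bar\rho$ if it lies below all conditions on these paths. It then forces the sequences $|\bar\rho|$ to be paths of $\dot\T$.

\medskip\noindent
\emph{Claim 1. Let $\psi$ contain no universal quantifier, and let $q$ bound a non-empty tuple $\bar\rho$. If $q$ forces that $\psi$ holds in $\dot\T$ at $(|\bar\rho|,j)$, then $\psi$ holds in $\T'$ at $(\bar\rho,j)$.}

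We use induction on $\psi$. Literals are immediate. For a Boolean or temporal operator, use countable closure to extend $q$ to a condition that decides the immediate subformulas at $|\bar\rho|$ and all times. Wherever they are forced to hold, they hold in $\T'$ by induction. All operators are monotone, so $\psi$ holds in $\T'$.

For $\psi=\exists\pi.\,\xi$, choose $q'\le q$ and a sequence $\sigma\in V$ such that $q'$ forces $\sigma$ to be a witness. Let $\rho$ follow the last path of $\bar\rho$ up to position $j$, and let $\rho(m)=(q',\sigma(m))$ for $m>j$. This is a path of $\T'$ with $|\rho|=\sigma$, and $q'$ bounds $(\bar\rho,\rho)$. By induction, $\rho$ is a witness in $\T'$.

\medskip
For $\sigma\in C$, let $\sigma^0$ be the path of $\T'$ with $\sigma^0(m)=(p_0,\sigma(m))$.

\medskip\noindent
\emph{Claim 2. If $(\psi,\bar\sigma,j)\in\Theta$, then $\psi$ holds in $\T'$ at $(\bar\sigma^0,j)$.}

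Again we use induction. Literals are immediate, Boolean and temporal operators are monotone, and existential quantifiers have witnesses in $C$. Let $\psi=\forall\pi.\,\xi$, and let $\rho$ be a path of $\T'$ in the range of this quantifier. The conditions along $\rho$ descend, so they have a lower bound $q$. It bounds $(\bar\sigma^0,\rho)$. Moreover, $q$ forces that $\psi$ holds at $(\bar\sigma,j)$ and that $|\rho|$ is in the range of the quantifier. So it forces $\xi$ at $((\bar\sigma,|\rho|),j)$. Since $\xi$ contains no universal quantifier, Claim~1 applies.

\medskip
Applying Claim~2 to $\varphi$ gives $\T'\models\varphi$.
\end{proof}

With two nested universal quantifiers this argument fails, as two paths of $\T'$ may carry incompatible conditions.

\subsection{A model in which two quantifiers do not suffice}\label{sec:model}

We make the Turing jump of $\SAT(P_1)$ a $\Sigma^2_1$ set by a countably closed forcing. The tool is standard: a real is coded by shooting a closed unbounded set (a club) through the complement of some definable stationary sets. See~\cite{AS83} for the forcing and~\cite{Hof26} for a recent use of such codings. As the continuum hypothesis fails in our setting, we include the preservation argument, an instance of Shelah's approachability method.

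\begin{proof}[Proof of Theorem~\ref{thm:two}(2)]
In $L$, let $S$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$. Let $(\Delta_\alpha)_{\alpha\in S}$ be Jensen's canonical diamond sequence, obtained by recursively taking $<_L$-least counterexamples~\cite{Jen72,Dev84}. It is definable over $L_{\omega_2}$ without parameters, and for each $Z\subseteq\omega_2$ the set $\{\alpha\in S\mid\Delta_\alpha=Z\cap\alpha\}$ is stationary. So the sets
\[
S_n=\{\alpha\in S\mid\Delta_\alpha=\{n\}\}\qquad(n\in\N)
\]
are stationary, pairwise disjoint, and uniformly definable over $L_{\omega_2}$.

Let $V_1$ be obtained from $L$ by adding $\aleph_2$ Cohen reals. This forcing has the countable chain condition, so it preserves cofinalities and stationary sets. In $V_1$ we have $2^{\aleph_0}=\aleph_2$. Working in $V_1$, let $J$ be the Turing jump of $\SAT(P_1)$, and put
\[
E=\omega_2\setminus\bigcup\nolimits_{n\in J}S_{n+1}.
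\]
Let $\mathbb{Q}$ consist of the non-empty closed bounded subsets of $\omega_2$ that are contained in $E$, ordered by end-extension. It is countably closed, because $E$ contains all ordinals of countable cofinality.

\medskip\noindent
\emph{Claim. Let $S_m\subseteq E$ and $p\in\mathbb{Q}$. Let $(O_\xi)_{\xi<\omega_1}$ be dense open subsets of $\mathbb{Q}$, and let $\dot C$ be a name for a club in $\omega_2^{V_1}$. Then some $q\le p$ lies in all $O_\xi$ and forces $\dot C\cap S_m\neq\emptyset$.}

Take a large regular $\kappa$ and a well-order $\lhd$ of $H_\kappa$. As $S_m$ is stationary, there is an elementary substructure $M$ of $(H_\kappa,\in,\lhd)$ with $\omega_1\subseteq M$ and $\delta=M\cap\omega_2\in S_m$ that contains $\mathbb{Q}$, $p$, $\dot C$, and the sequence $(O_\xi)$.

Choose an increasing cofinal map $g\colon\omega_1\to\delta$ in $L$. Every proper initial segment of $g$ belongs to $M$. Indeed, for some $\beta<\delta$ it lies in the set of constructible sequences of countable length with values below $\beta$. This set is an element of $M$. It has size at most $\aleph_1$ by the continuum hypothesis in $L$, so it is a subset of $M$.

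Define a descending sequence $(p_\xi)_{\xi<\omega_1}$ with $p_0=p$. At limits, take the union and add its supremum. Let $(p_{\xi+1},\gamma_\xi)$ be the $\lhd$-least pair such that $p_{\xi+1}\in O_\xi$ properly extends $p_\xi$, both $\max p_{\xi+1}$ and $\gamma_\xi$ exceed $g(\xi)$, and $p_{\xi+1}$ forces $\gamma_\xi\in\dot C$. This pair is definable from $g{\restriction}(\xi+1)$ and parameters in $M$, so it lies in $M$. Hence the ordinals $\max p_\xi$ are below $\delta$ and cofinal in it, and so are the $\gamma_\xi$. As $\delta\in E$, the set $q=\bigcup_\xi p_\xi\cup\{\delta\}$ is a condition. It lies in all $O_\xi$ and forces $\delta\in\dot C$. This proves the claim.

\medskip
Let $V_2$ be a $\mathbb{Q}$-generic extension of $V_1$. By the claim for $m=0$, no $\omega_1$-sequences of ordinals are added. So in $V_2$ the cardinals $\omega_1$ and $\omega_2$ are those of $L$, and $2^{\aleph_0}=\aleph_2$. The union of the generic filter is a club contained in $E$. Together with the claim, this shows that in $V_2$,
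\[
n\in J\quad\text{if and only if}\quad\text{some club in $\omega_2$ is disjoint from }S_{n+1}.
\]

We express the right-hand side in $\Sigma^2_1$ form. There is a first-order sentence whose transitive models are exactly the limit levels of $L$~\cite[Chapter 13]{Jec03}. Call a binary relation $\varepsilon$ on the reals \emph{good} if $(2^\N,\varepsilon)$ is well-founded and extensional, satisfies this sentence, and satisfies ``there is at most one uncountable cardinal''.

A good structure is isomorphic to some $L_\gamma$. Its size is $\aleph_2$, so $\gamma\ge\omega_2$. If $\gamma>\omega_2$, then $\omega_1$ and $\omega_2$ would be two uncountable cardinals of $L_\gamma$. So $\gamma=\omega_2$. Conversely, any bijection between $2^\N$ and $L_{\omega_2}$ induces a good relation, because $\omega_2=\omega_2^L$.

Thus $n\in J$ if and only if there are a good $\varepsilon$ and a set of reals which, in $(2^\N,\varepsilon)$, is a closed unbounded class of ordinals none of which satisfies the definition of $S_{n+1}$. Well-foundedness says that no real codes an infinite descending sequence. The ordinal $n+1$ of the structure is located by a finite sequence of reals. All other conditions are first-order over the structure. So $J$ is $\Sigma^2_1$ in $V_2$.

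By Lemma~\ref{lem:inv}, $J$ is still the Turing jump of $\SAT(P_1)$ in $V_2$. Hence it is not Turing reducible to $\SAT(P_1)$.
\end{proof}

\section{The classification by quantifier patterns}\label{sec:class}

\begin{thm}\label{thm:class}
Let $P$ be a pattern class.
\begin{enumerate}
\item If $\forall\exists\in P$ and $\forall\forall\in P$, then $\SAT(P)$ is $\Sigma^2_1$-complete.
\item If $\forall\exists\in P$ and $\forall\forall\notin P$, then $\SAT(P)$ is in $\Sigma^2_1$ and at least as hard as truth in second-order arithmetic. If ZFC is consistent, then its $\Sigma^2_1$-completeness is independent of ZFC.
\item If $\forall\exists\notin P$, and $P$ contains $\exists\exists\forall$ or both $\exists\exists$ and $\forall\forall$, then $\SAT(P)$ is $\Sigma^1_1$-complete.
\item In all other cases, $\SAT(P)$ is decidable.
\end{enumerate}
\end{thm}

The first two items follow from Theorems~\ref{thm:fktz}, \ref{thm:three}, and~\ref{thm:two}, since $\forall\forall\notin P$ means $P\subseteq P_1$. In the other two we have $P\subseteq\exists^*\forall^*$. They follow from Lemmas~\ref{lem:comb}, \ref{lem:hard}, and~\ref{lem:dec} below.

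\subsection{The $\Sigma^1_1$-complete fragments}

We attach each witness as a separate branch, as Coenen et al.~\cite{CFHH19} do for existential sentences. A \emph{comb} is given by a non-empty countable forest of finite height whose nodes $u$ carry a trace $t_u$ and a time $d_u$. Roots have $d_u=0$, and their traces have the same first letter. If $u$ is a child of $u^-$, then $d_u\ge d_{u^-}$, and $t_u$ agrees with $t_{u^-}$ up to position $d_u$.

The comb is the tree with a path $\rho_u$ of trace $t_u$ for each node $u$. This path shares positions $0,\dots,d_u$ with $\rho_{u^-}$ and then continues on fresh vertices. The paths of roots share only the initial vertex. Since the forest has finite height, a comb has no paths besides the $\rho_u$.

\begin{rem}\label{rem:hom}
Suppose that a map from $\T'$ to $\T$ preserves edges, labels, and the initial vertex. It then sends paths to paths and preserves $\equiv_j$. By induction, if a formula without existential quantifiers holds in $\T$ at the image of $\bar\rho$ and time $j$, then it holds in $\T'$ at $(\bar\rho,j)$.
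\end{rem}

\begin{lem}\label{lem:comb}
Every sentence in $\SAT(\exists^*\forall^*)$ is satisfied by a comb, and $\SAT(\exists^*\forall^*)$ is in $\Sigma^1_1$.
\end{lem}

\begin{proof}
Let $\T\models\varphi$, let $k$ be the quantifier depth of $\varphi$, and let $C$ be a countable witness set. The nodes of our forest are the sequences $u=((\sigma_1,j_1),\dots,(\sigma_l,j_l))$ with $1\le l\le k$ and $0=j_1\le\dots\le j_l$, where each $\sigma_m$ is in $C$ and $\sigma_{m}\equiv_{j_{m}}\sigma_{m-1}$ for $m>1$. They are ordered by the prefix relation. Let $t_u$ be the trace of $\sigma_l$, and let $d_u=j_l$. Sending $\rho_u$ to $\sigma_l$ defines a map from the comb to $\T$ as in Remark~\ref{rem:hom}.

We claim that a subformula which holds in $\T$ at $(\sigma_1,\dots,\sigma_l)$ and a time $j\ge j_l$ holds in the comb at $(\rho_{u\restriction1},\dots,\rho_u)$ and time $j$. This includes the case $l=j=0$. If the subformula starts with $\forall$, then it contains no $\exists$, and Remark~\ref{rem:hom} applies. If it starts with $\exists$, take a witness $\sigma\in C$ and apply the induction hypothesis to the extension of $u$ by $(\sigma,j)$. Literals are immediate and the other operators are monotone. So the comb satisfies $\varphi$.

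A comb can be coded by a real, with natural numbers as nodes. The traces and the relations $\rho_u\equiv_j\rho_{u'}$ are arithmetical in the code, and path quantifiers become number quantifiers. So ``some comb satisfies $\varphi$'' is a $\Sigma^1_1$ sentence that can be computed from $\varphi$. Truth of such sentences is in $\Sigma^1_1$.
\end{proof}

\begin{lem}\label{lem:hard}
If $P$ contains $\exists\exists\forall$, or both $\exists\exists$ and $\forall\forall$, then $\SAT(P)$ is $\Sigma^1_1$-hard.
\end{lem}

\begin{proof}
Let $\theta(x)$ be $\Sigma^1_1$, and take its program from Lemma~\ref{lem:program}. Then $\theta(\{n\})$ holds if and only if there is an infinite run from a configuration described by $\init_n$. Let $\step^+$ arise from $\step$ by replacing each atom $p'$ with $\X p'$. With a new proposition $e$, put
\[
\alpha=\X\neg e\wedge(r\rightarrow\X\init_n),\qquad
\beta=(e\wedge\X\neg e\wedge\X e'\wedge\X\X\neg e')\rightarrow\X\step^+ .
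\]
Consider the sentences
\begin{align*}
&\exists\pi_0.\,\big(r_{\pi_0}\wedge\G e_{\pi_0}\wedge\G\exists\pi.\,(\alpha\wedge\forall\pi'.\,\beta)\big),\\
&\big(\exists\pi_0.\,(r_{\pi_0}\wedge\G e_{\pi_0}\wedge\G\exists\pi.\,\alpha)\big)\wedge\forall\pi.\,\forall\pi'.\,\G\beta .
\end{align*}
In a model of either one, let $\rho_j$ be the witness for $\pi$ at time $j$, and let $w_j$ be its trace from position $j+1$ on. Then $w_0$ satisfies $\init_n$. Also $\rho_{j+1}\equiv_j\rho_j$, and the premise of $\beta$ holds on $(\rho_j,\rho_{j+1})$ at time $j$. So $(w_j,w_{j+1})$ satisfies $\step$, and the $w_j$ represent an infinite run.

Conversely, given such a run $c_0c_1\cdots$, take a path labelled $\{r,e\}\{e\}^\omega$. At its position $j$, attach a chain labelled $\enc(c_j)$. The premise of $\beta$ holds at time $j$ only on the paths into chains $j$ and $j+1$. So this comb satisfies both sentences.
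\end{proof}

\subsection{The decidable fragments}

In item 4 of Theorem~\ref{thm:class}, $P$ contains neither $\forall\exists$ nor $\exists\exists\forall$, and it omits $\exists\exists$ or $\forall\forall$. So the next lemma covers this item.

\begin{lem}\label{lem:dec}
Both $\SAT(\forall^*\cup\exists\forall^*)$ and $\SAT(\exists^*\cup\{\forall,\exists\forall\})$ are decidable.
\end{lem}

\begin{proof}
By disjunctive normal form, it suffices to treat conjunctions of sentences that start with a quantifier. Let $\exists\pi.\,\psi_1,\dots,\exists\pi.\,\psi_m$ be the existential conjuncts. Adding a trivial one, we may assume $m\ge1$. We reduce to the monadic second-order (MSO) theory of $(\N,<)$, which is decidable~\cite{Buc62}. There, a trace is a tuple of sets, and the temporal operators are definable.

For the first class, there are no further existential quantifiers. Given a model, form the comb that has one root for each of the $m$ witnesses and no other nodes. By Remark~\ref{rem:hom}, it is a model too. In this comb, a quantifier ranges over all $m$ paths at time $0$, and only over the most recent path at later times. So the existence of such a model is an MSO statement about $m$ traces.

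For the second class, the universal conjuncts merge into one conjunct $\forall\pi.\,\eta$ with quantifier-free $\eta$. Each maximal quantified subformula of a $\psi_l$ is either of the form $\forall\pi'.\,\xi$ with quantifier-free $\xi$, or it contains only existential quantifiers. Call the latter ones \emph{blocks}.

The MSO sentence guesses traces $t_1,\dots,t_m$ with a common first letter, and a set $I_\xi\subseteq\N$ for each occurrence of a subformula $\forall\pi'.\,\xi$ in the $\psi_l$. For $d\in\N\cup\{\infty\}$, call a trace $t$ \emph{$(l,d)$-legal} if it satisfies $\eta$ and the following holds. Whenever $\forall\pi'.\,\xi$ occurs in $\psi_k$ and $j\in I_\xi$, and either $j=0$ or both $k=l$ and $j\le d$, then $\xi$ holds on $(t_k,t)$ at time $j$. The MSO sentence states that each $t_l$ is $(l,\infty)$-legal and satisfies $\psi_l$ under the following reading:
\begin{itemize}
\item $\forall\pi'.\,\xi$ holds at time $j$ if $j\in I_\xi$.
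\item Inside a block entered at time $d$, a quantifier evaluated at time $j$ ranges over the $(l,d)$-legal traces that agree with the most recent trace up to position $j$.
\end{itemize}

Given a model with witnesses $\sigma_1,\dots,\sigma_m$, take their traces, and let $I_\xi$ be the set of times at which $\forall\pi'.\,\xi$ holds. Every path chosen inside a block of $\psi_l$ entered at time $d$ is $\equiv_d$-equivalent to $\sigma_l$. So its trace is $(l,d)$-legal, and the MSO sentence is true.

Conversely, suppose that the MSO sentence is true. Build a comb with roots $t_1,\dots,t_m$. Give each node $u$ one child for each maximal existential subformula of the formula that $u$ witnesses, and each time $j\ge d_u$ at which this subformula holds under the above reading. The child carries a witnessing trace and the time $j$.

Let $u$ be a child of root $l$ with time $d$, or a descendant of such a child. Then $t_u$ is $(l,d)$-legal. Moreover, $\rho_u$ is $\equiv_j$-equivalent to the path of root $k$ only if $j=0$, or $k=l$ and $j\le d$. The same holds for the roots with $d=\infty$. So $\forall\pi.\,\eta$ holds in the comb, and each $\forall\pi'.\,\xi$ holds at all times in $I_\xi$. The blocks have their witnesses by construction. By monotonicity, the comb is a model.
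\end{proof}

\subsection{Comparison with HyperLTL}

Beutner et al.~\cite{BCFHK22} proved $\Sigma^1_1$-hardness for the $\forall\exists^*$ fragment of HyperLTL. A clock removes the need to specify an initial configuration, so that one existential quantifier is enough. For a related result on infinite paths in automatic trees, see~\cite{KL10}.

\begin{prop}\label{prop:ltl}
HyperLTL satisfiability is $\Sigma^1_1$-complete for sentences $\forall\pi.\,\exists\pi'.\,\psi$ with quantifier-free $\psi$.
\end{prop}

\begin{proof}
Membership is shown in~\cite{FKTZ25}. We reduce from the $\Sigma^1_1$-complete problem whether a decidable tree $K\subseteq\N^*$ has an infinite branch~\cite{Rog87}. Identify $\N^*$ with $\N$ by a computable bijection. Take a counter subroutine that resets its work registers, appends the number in register $z$ to the sequence in register $x$, and fails unless the result is in $K$. Our program repeats the following loop: pick $t$, pick $z$, and run the subroutine, executing $t:=t-1$ before each of its instructions.

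The sentence $\forall\pi.\,\exists\pi'.\,\big(\step\wedge\bigwedge_{p\in\Reg}\single(p)\big)$ is satisfiable if and only if there is an infinite run, from any configuration, in which all registers always hold singletons. An infinite branch of $K$ gives such a run, by picking $t$ large enough in each pass. Conversely, such a run cannot decrement $t$ forever, so it returns to the start of the loop infinitely often. After the first return, the values of $x$ follow an infinite branch of $K$.
\end{proof}

\section{Related Work}

The closest work is that of Fortin et al.~\cite{FKTZ25}. Besides their upper bounds, we use two of their ideas: obtaining all reals as limits of finite paths, and representing a set of reals by a consistent marking of paths. Following a computation by a $\forall\exists$ formula goes back to Finkbeiner and Hahn~\cite{FH16} and, for counter machines, appears in Beutner et al.~\cite{BCFHK22}. Mascle and Zimmermann~\cite{MZ20} store several traces in one to reduce HyperLTL satisfiability to the prefix $\forall^2\exists^*$.

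Coenen et al.~\cite{CFHH19} studied the decidability of HyperCTL* fragments, including the purely universal and the purely existential one, both of which Lemma~\ref{lem:dec} covers. They also state that the $\exists^*\forall^*$ fragment is decidable. By Lemma~\ref{lem:hard}, this does not hold for the fragment as defined here, where temporal operators may separate the quantifiers. We recall that Hofmann's thesis~\cite{Hof22} already revises this statement, although we have not verified this, and we claim no priority for undecidability as such.

The methods of~\cite{FKTZ25} have since been applied to HyperQPTL, whose satisfiability problem is also $\Sigma^2_1$-complete~\cite{RZ24}, to second-order HyperLTL~\cite{FRZ26}, and to asynchronous HyperLTL~\cite{RZ26}. These works extend HyperLTL, whereas we restrict HyperCTL*. Dependence on set theory has been observed before for automata on infinite words, notably by Finkel~\cite{Fin09}. We know of no earlier result of this kind on the complexity of a hyperlogic.

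\section{Conclusion}

We have shown that three quantifiers over two variables give HyperCTL* satisfiability its full complexity, and that ZFC does not decide whether two quantifiers do. Every fragment defined by a pattern class falls into one of four cases, according to which of the patterns $\forall\exists$, $\forall\forall$, $\exists\exists$, and $\exists\exists\forall$ it allows.

We leave two questions open. The first is whether ZFC proves that all fragments in item 2 of Theorem~\ref{thm:class} are interreducible. The second is the computational complexity of the decidable fragments.

\end{document}
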